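# Edge expansion versus spectral gap: a short proof and the optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma(n)$ be the infimum of the ratio of edge expansion to spectral gap over $n\times n$ doubly stochastic matrices, not necessarily symmetric. Mehta and Schulman proved that $1/(35n)\le\Gamma(n)\le1/\sqrt n$. We give a short proof, using only elementary linear algebra, of the stronger bounds
$$\frac1{2(n-1)}\le\Gamma(n)\le\frac2{n+1}.$$
Thus $\Gamma(n)=\Theta(1/n)$, which settles the exponent left open in their work. The lower bound comes from the trace of the inverse Laplacian. The upper bound comes from a walk down a path with random restarts. We also recover and strengthen their theorem for general nonnegative matrices.

## 1. Introduction

Throughout, $n\ge2$. Let $P$ be an $n\times n$ row-stochastic matrix with a positive stationary distribution $\pi$, written as a row vector. Let $\mathbf 1$ be the all-ones column vector, and $\mathbf 1_S$ the indicator vector of a set $S$ of states. Put
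$$Q_{ij}=\pi_iP_{ij},\qquad Q(S,S')=\sum_{i\in S,\ j\in S'}Q_{ij}.$$
Both the row sums and the column sums of $Q$ are given by $\pi$. Hence, writing $\bar S$ for the complement of $S$,
$$Q(S,\bar S)=\pi(S)-Q(S,S)=Q(\bar S,S).\tag{1}$$

List the eigenvalues of $P$, with algebraic multiplicity, as $\lambda_1=1,\lambda_2,\dots,\lambda_n$ in order of decreasing real part. The *edge expansion* and the *spectral gap* are
$$\phi=\min_{0<\pi(S)\le1/2}\frac{Q(S,\bar S)}{\pi(S)},\qquad \Delta=1-\operatorname{Re}\lambda_2 .$$
For a doubly stochastic matrix we take $\pi$ uniform. Let $\Gamma(n)$ be the infimum of $\phi/\Delta$ over $n\times n$ doubly stochastic matrices with $\Delta>0$.

### Previous results

For symmetric matrices, the discrete Cheeger inequalities give $\Delta/2\le\phi\le\sqrt{2\Delta}$ (see [8]). An argument of Fiedler [4] shows that the upper bound survives without symmetry. The lower bound does not. The main theorem of Mehta and Schulman [10, Theorem 4] is
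$$\frac1{35n}\le\Gamma(n)\le\frac1{\sqrt n},\tag{2}$$
where the upper bound is witnessed by matrices whose nontrivial eigenvalues are all zero. They also prove a version for general nonnegative matrices [10, Theorem 5]. In the normalization above (see Section 4), with $\kappa=\min_i\pi_i$, it reads
$$\frac{\Delta}{30\,(n+\ln(1/\kappa))}\le\phi\le\sqrt{2\Delta}.\tag{3}$$

Mehta's thesis [9] improves the lower bound to $\phi\ge\Delta/(15n)$, and asks whether the order $1/n$ is attained (Question 2 of its introduction). It proposes a candidate family, the "Chet matrices", that would give $\Gamma(n)\le2/n$. Their nonnegativity is checked numerically up to $n=500$ and left open in general. To my knowledge, $1/(15n)\le\Gamma(n)\le1/\sqrt n$ are the best bounds proved previously, and [9, 10] contain the only proofs.

### New results

**Theorem 1.** *Let $n\ge2$.*

*(a) Every $n\times n$ stochastic matrix with a positive stationary distribution satisfies*
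$$\phi\ge\frac{\Delta}{2(n-1)}.$$

*(b) There is an explicit $n\times n$ doubly stochastic matrix with $\lambda_2=\dots=\lambda_n=0$ and*
$$\phi\le\frac1{\lfloor n/2\rfloor+1}.$$

*Consequently,*
$$\frac1{2(n-1)}\le\Gamma(n)\le\frac1{\lfloor n/2\rfloor+1}\le\frac2{n+1}.$$

Since $n+1\ge2\sqrt n$, this implies (2) for every $n\ge 2$. It also determines $\Gamma(n)$ to within a factor of $4$ and answers Mehta's question. Our matrices are not the Chet matrices, and we make no claim about the nonnegativity of those.

Sections 2 and 3 are the entire proof of Theorem 1. They compare with the earlier proofs as follows.

- **Lower bound.** The proof in [10] uses six lemmas. It shows that $\phi(P^k)\le k\phi(P)$, rescales the matrix to a contraction, and estimates powers of its Schur form entry by entry. It then takes a limit of lazy chains to pass from moduli of eigenvalues to real parts. The thesis refines the same strategy of powering and Schur decomposition. Here all of this is replaced by a one-line maximum principle and one summation over the cut.
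- **Upper bound.** The matrix in [10] has six parameters involving $\sqrt n$, and its spectrum is verified through an explicit unitary triangularization requiring thirteen identities. Here the spectrum is evident because the walk forgets its starting point.

Section 4 deduces the result for general nonnegative matrices.

### Sources of the ideas

The matrix $Z$ in Section 2 is the group inverse of $I-P$ [11], and its trace is Kemeny's constant [7, 6]. Steps 1 and 2 of that section are known from the theory of Markov chains and their perturbations (see Seneta [12] and Hunter [5]), and we reprove them. Our contribution there is to apply them to a cut. For undirected graphs, a conductance bound for Kemeny's constant appears in [1].

The construction in Section 3 is modelled on the winning-streak chain [8]. Its restart is a rank-one perturbation of the kind studied by Brauer [2] and familiar from PageRank.

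## 2. The lower bound

*Proof of Theorem 1(a).* We may assume $\Delta>0$. The space $V=\{f\in\mathbb R^n:\pi f=0\}$ is a $P$-invariant complement of the constant vectors. The eigenvalues of $P$ on $V$ are therefore $\lambda_2,\dots,\lambda_n$, so $I-P$ is invertible on $V$. Let $Z$ be the matrix that acts as this inverse on $V$ and satisfies $Z\mathbf 1=0$. Then
$$(I-P)Z=I-\mathbf 1\pi,\tag{4}$$
because both sides act as the identity on $V$ and annihilate $\mathbf 1$. Also, since $|1-\lambda_i|\ge\Delta$ for $i\ge2$,
$$\operatorname{tr}Z=\sum_{i=2}^n\frac1{1-\lambda_i}\le\frac{n-1}{\Delta}.\tag{5}$$

**Step 1: each column of $Z$ is largest on the diagonal.** For $i\ne j$, equation (4) gives
$$Z_{ij}=\sum_l P_{il}Z_{lj}-\pi_j<\max_l Z_{lj}.$$
So the maximum of column $j$ is $Z_{jj}$.

**Step 2: the trace bounds the range of $Z\mathbf 1_S$.** Fix a set $S$ and let $g=Z\mathbf 1_S$. The rows of $Z$ sum to zero, so for any states $a,b$,
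$$g_a-g_b=\sum_{j\in S}Z_{aj}+\sum_{j\notin S}Z_{bj}\le\operatorname{tr}Z,$$
by Step 1.

**Step 3: sum over the cut.** By (4), we have $g_i-(Pg)_i=\pi(\bar S)$ for every $i\in S$. Multiply by $\pi_i$ and sum over $i\in S$:
$$
\begin{aligned}
\pi(S)\pi(\bar S)
&=\sum_{j\in S}\pi_jg_j-\sum_{i\in S}\sum_jQ_{ij}g_j\\
&=\sum_{i\notin S,\ j\in S}Q_{ij}g_j-\sum_{i\in S,\ j\notin S}Q_{ij}g_j\\
&\le Q(S,\bar S)\,(\max g-\min g).
\end{aligned}
$$
In the second line we substituted $\pi_j=\sum_iQ_{ij}$ and cancelled the terms with $i,j\in S$. The third line uses (1). By Step 2,
$$\pi(S)\pi(\bar S)\le Q(S,\bar S)\operatorname{tr}Z.\tag{6}$$

If $0<\pi(S)\le1/2$, then $\pi(\bar S)\ge1/2$. So (5) and (6) give $Q(S,\bar S)/\pi(S)\ge\Delta/(2(n-1))$. ∎

## 3. The construction

*Proof of Theorem 1(b).* Let $k=\lfloor n/2\rfloor$ and $S=\{1,\dots,k\}$. Let $T$ be the transition matrix of the following walk on $\{1,\dots,n\}$:

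- from a state $i>k+1$, move to $i-1$;
- from a state $i\le k+1$, move to a uniformly random element of $S$.

From any starting state, the walk lies in $\{1,\dots,k+1\}$ after $n-k-1$ steps, and is uniform on $S$ one step later. So all rows of $T^{n-k}$ are equal.

Now add a restart, taken with probability $1/(k+1)$:
$$A=\frac{k\,T+\mathbf 1\nu}{k+1},\qquad
\nu=\frac1n\,(\underbrace{0,\dots,0}_{k},\ \underbrace{1,\dots,1}_{n-k-1},\ k+1).$$

**$A$ is doubly stochastic.** Since $\nu$ is a probability vector, $A$ is row-stochastic. Column $j$ of $kT$ sums to $k+1$, $k$ or $0$, according as $j\le k$, $k<j<n$ or $j=n$. The same column of $\mathbf 1\nu$ sums to $0$, $1$ or $k+1$, respectively. The total is $k+1$ in each case.

**Its nontrivial eigenvalues are zero.** If $x$ is a row vector with sum zero, then $xA=\frac k{k+1}xT$, and this vector again has sum zero. Since the rows of $T^{n-k}$ are equal,
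$$xA^{n-k}=\Big(\frac k{k+1}\Big)^{n-k}xT^{n-k}=0.$$
So $A$ is nilpotent on an invariant subspace of dimension $n-1$. Hence $\lambda_2=\dots=\lambda_n=0$ and $\Delta=1$.

**Its expansion is small.** A step of $T$ never leaves $S$, so the chain $A$ can leave $S$ only by restarting. As $|S|\le n/2$, this gives $\phi\le1/(k+1)$. ∎

For example, when $n=6$,
$$A=\frac1{24}\begin{pmatrix}
6&6&6&1&1&4\\
6&6&6&1&1&4\\
6&6&6&1&1&4\\
6&6&6&1&1&4\\
0&0&0&19&1&4\\
0&0&0&1&19&4
\end{pmatrix}.$$

## 4. General nonnegative matrices

Let $R$ be an $n\times n$ nonnegative matrix with Perron eigenvalue $1$. Suppose it has positive left and right eigenvectors $u,v$ for this eigenvalue, normalized by $\sum_iu_iv_i=1$. Following [10], put $\Delta(R)=1-\operatorname{Re}\lambda_2(R)$ and
$$\phi(R)=\min_{S:\ 0<\sum_{i\in S}u_iv_i\le1/2}\ \frac{\sum_{i\in S,\ j\notin S}u_iR_{ij}v_j}{\sum_{i\in S}u_iv_i}.$$

**Theorem 2.** *For every such $R$,*
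$$\frac{\Delta(R)}{2(n-1)}\le\phi(R)\le\sqrt{2\Delta(R)}.$$

This implies [10, Theorem 5], which is (3) with $\kappa=\min_iu_iv_i$. The only other case allowed there is that $R$ has no positive pair of eigenvectors. In that case $\phi(R)=0$ by definition and $\kappa=0$, so (3) holds trivially.

*Proof.* Put $P_{ij}=R_{ij}v_j/v_i$ and $\pi_i=u_iv_i$. Then $P$ is stochastic and similar to $R$, with $\pi P=\pi$ and $Q_{ij}=u_iR_{ij}v_j$. So $P$ and $R$ have the same $\phi$ and $\Delta$, and the lower bound is Theorem 1(a).

The upper bound is not new. For completeness we include the standard Cheeger argument (compare [3, 4, 8]). For $f\in\mathbb C^n$, let $\|f\|^2=\sum_i\pi_i|f_i|^2$ and
$$\mathcal E(f)=\frac12\sum_{i,j}Q_{ij}|f_i-f_j|^2=\|f\|^2-\operatorname{Re}\sum_i\pi_i\overline{f_i}\,(Pf)_i.$$
Since $\lambda_2$ is an eigenvalue of $P$ on $\{f\in\mathbb C^n:\pi f=0\}$, there is an $f\neq0$ with $\pi f=0$ and $\mathcal E(f)=\Delta\|f\|^2$. Both $\mathcal E$ and $\|\cdot\|^2$ are additive over real and imaginary parts. So one of these two parts is a real vector $h\ne0$ with $\pi h=0$ and $\mathcal E(h)\le\Delta\|h\|^2$.

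Let $m$ be a median of $h$ under $\pi$, and let $h^+,h^-$ be the positive and negative parts of $h-m\mathbf 1$. Each is supported on a set of measure at most $1/2$. Since $|h_i-h_j|=|h^+_i-h^+_j|+|h^-_i-h^-_j|$ and $\pi h=0$,
$$\mathcal E(h^+)+\mathcal E(h^-)\le\mathcal E(h),\qquad \|h^+\|^2+\|h^-\|^2=\|h\|^2+m^2.$$
Hence some nonzero $y\in\{h^+,h^-\}$ satisfies $\mathcal E(y)\le\Delta\|y\|^2$.

For $t\ge0$, the set $S_t=\{i:y_i^2>t\}$ has measure at most $1/2$. By the definition of $\phi$, identity (1) and Cauchy–Schwarz,
$$
\begin{aligned}
\phi\,\|y\|^2=\phi\int_0^\infty\pi(S_t)\,dt
&\le\int_0^\infty Q(S_t,\bar S_t)\,dt
=\frac12\sum_{i,j}Q_{ij}\,|y_i^2-y_j^2|\\
&\le\mathcal E(y)^{1/2}\Big(\frac12\sum_{i,j}Q_{ij}(y_i+y_j)^2\Big)^{1/2}
\le\sqrt{2\Delta}\,\|y\|^2 .
\end{aligned}
$$
The last step uses $(y_i+y_j)^2\le2(y_i^2+y_j^2)$. Dividing by $\|y\|^2$ finishes the proof. ∎

## 5. Remarks

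**A stronger form of the lower bound.** When $\Delta>0$, inequality (6) gives $\phi\ge1/(2K)$, where $K=\sum_{i\ge2}(1-\lambda_i)^{-1}$ is Kemeny's constant. In particular, $\Delta$ can be replaced in Theorem 1(a) by $\min_{i\ge2}|1-\lambda_i|$, which is at least as large.

**The constant.** For general $\pi$, the constant $1/2$ in Theorem 1(a) cannot be raised beyond $\ln2\approx0.693$, for any $n$. To see this, let $r=2^{-1/(n-1)}$. Consider the winning-streak chain, which moves from $i$ to $\min(i+1,n)$ with probability $r$ and otherwise restarts at $1$.

After $n-1$ steps its distribution does not depend on the starting state, so $\Delta=1$. It is then at $n$ exactly when no restart has occurred, so $\pi_n=r^{n-1}=1/2$. The cut $S=\{n\}$ gives
$$\phi\le1-r\le\frac{\ln2}{n-1}.$$
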